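\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\two}{\mathbf{2}}
\newcommand{\DD}{\Delta}
\newcommand{\DR}{\mathbin{D}}
\newcommand{\tr}{\vartriangleleft}
\newcommand{\utr}{\trianglelefteq}
\newcommand{\dnw}{{\downarrow}}
\newcommand{\jsd}{join-sem\-i\-dis\-trib\-u\-tive}
\newcommand{\jsdy}{join-sem\-i\-dis\-trib\-u\-tiv\-i\-ty}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\{#1\mid#2\}}
\newcommand{\es}{\varnothing}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\J}{J}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Conc}{Con_c}
\DeclareMathOperator{\cl}{cl}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
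\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{main}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{problem}{Problem}

\begin{document}

\title[Dimension without chain conditions]
{Dimension theory of join-semidistributive lattices\\
without chain conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Wehrung computed the dimension monoid $\Dim L$ of a \jsd\ lattice $L$
under chain conditions, and asked what becomes of von Neumann's three
types when these conditions are dropped. We show that type~II never
occurs at the bottom of $\Dim L$.

\begin{main}
Let $L$ be any \jsd\ lattice. The directly finite elements of $\Dim L$
form a monoid of nonnegative integer-valued step functions, and every
other element absorbs a nonzero ideal. Every minimal nonzero ideal of
$\Dim L$ is isomorphic to $\ZZ^+$ or to $\two$.
\end{main}

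Above a single infinitesimal, on the other hand, there is no restriction.

\begin{main}
Every lattice $K$ is the quotient of a subdirectly irreducible \jsd\
lattice $L$ by its monolith, in such a way that $\Dim L$ is $\Dim K$ with
a new zero adjoined.
\end{main}

We also find the exact cardinality bound in the congruence lattice
problem for these lattices.

\begin{main}
Every distributive algebraic lattice with at most $\aleph_1$ compact
elements is the congruence lattice of a \jsd\ lattice. There is a modular
lattice with $\aleph_2$ elements whose congruence lattice is not that of
any \jsd\ lattice.
\end{main}

Finally, we prove that every finite \jsd\ lattice has a
dimension-preserving finite atomistic \jsd\ extension, and we determine
the dimension monoids of finite, finite \jsd, and finite lower bounded
lattices.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

The dimensions in an irreducible continuous geometry form either a
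discrete set (type~I) or a real interval (type~II), see J.~von Neumann
\cite{vN}. Purely infinite dimensions (type~III) appear when continuity
is weakened. The \emph{dimension monoid} $\Dim L$ of F.~Wehrung
\cite{WDim} makes these distinctions meaningful for an arbitrary
lattice~$L$. It is a finer invariant than the semilattice $\Conc L$ of
compact congruences, which is its largest semilattice quotient.

The lattices arising from convexity tend to satisfy, in place of the
modular law, the law of \emph{\jsdy}
 \[
 x\vee y=x\vee z\Longrightarrow x\vee y=x\vee(y\wedge z),
 \]
see K.V. Adaricheva, V.A. Gorbunov, and V.I. Tumanov \cite{AGT}. Under
chain conditions, Wehrung \cite{W02} computed their dimension monoids
from the join-dependency relation, and found that all the information is
carried by functions with values in $\ZZ^+\cup\set{\infty}$. Problem~6 of
\cite{W02} asks whether there are \jsd\ analogues of the continuous
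geometries, with a nondiscrete dimension monoid, and the comment
following it asks about an analogue of the three types.

Our answer has two halves. First, in \emph{every} \jsd\ lattice the
directly finite dimensions are of type~I: the dimension of such an
interval is the indicator function of a set of filters
(Theorem~\ref{T:Finite}). Thus neither $\RR^+$ nor
$\RR^+\cup\set{\infty}$ is an ideal of $\Dim L$, and a simple \jsd\
lattice with more than two elements has dimension monoid $\two$.
Second, above an ideal isomorphic to $\two$, the dimension monoid of an
\emph{arbitrary} lattice can occur (Theorem~\ref{T:Cover}). In particular,
there is a \jsd\ lattice in which the dimensions of the nontrivial
intervals are classified by the real numbers in $[0,1]$. The value $0$ is
then taken by some nontrivial intervals, and by the first half this
cannot be avoided.

We next turn to congruences. Every distributive algebraic lattice with at
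most~$\aleph_1$ compact elements is the congruence lattice of a lattice
(A.P. Huhn \cite{Huhn}), and this fails at $\aleph_2$ (Wehrung
\cite{W07}, P. R\r{u}\v{z}i\v{c}ka \cite{Ruz}). The congruence lattices of
\emph{finite} \jsd\ lattices are severely restricted, see K. Adaricheva,
R. Freese, and J.B. Nation \cite{AFN}. Infinite semidistributive lattices
that escape restrictions of this kind were built by Freese and Nation
\cite{FN} and by G. Gr\"atzer and Nation \cite{GN}. We prove that Huhn's
theorem holds within the class of \jsd\ lattices
(Theorem~\ref{T:Aleph1}), whereas at~$\aleph_2$ this class misses even the
congruence lattice of a modular lattice (Theorem~\ref{T:Aleph2}). The
positive half adapts E.T. Schmidt's use of closure operators on Boolean
algebras \cite{Sch68}. The negative half uses the free set method of
M. Plo\v{s}\v{c}ica, J. T\r{u}ma, and Wehrung \cite{PTW} and of
Plo\v{s}\v{c}ica \cite{Plo}. Results that separate varieties, such as those
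of P.~Gillibert \cite{Gil}, do not apply here, because \jsd\ lattices
generate the variety of all lattices.

Sections \ref{S:Atom} and \ref{S:Range} return to finite lattices and solve
Problems 2 and 4 of \cite{W02}. Problems 1, 3, and 5 of that paper are not
treated here. Some further questions are collected in the last section.

\section{Basic notions}\label{S:Basic}

We write $[a,b]\nearrow[c,d]$ if $a=b\wedge c$ and $d=b\vee c$, and we then
call each interval a \emph{transpose} of the other. An interval collapsed
by a congruence $\theta$ is a \emph{$\theta$-interval}. We use Dilworth's
description of congruences (see \cite{Grat}): an interval is collapsed by
the congruence generated by a set of intervals if{f} it can be subdivided
into finitely many pieces, each obtained from a member of that set by
repeatedly passing to subintervals and transposes. The \emph{monolith} of a
subdirectly irreducible lattice is its least nonzero congruence.

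A \emph{dimension function} on $L$ assigns to each interval $[a,b]$ an
element $f(a,b)$ of a commutative monoid, in such a way that $f(a,a)=0$,
that $f(a,c)=f(a,b)+f(b,c)$ for $a\leq b\leq c$, and that $f$ agrees on
transposes. The universal one is denoted by $\DD$, and its target is
$\Dim L$. In a commutative monoid, $\beta\leq\alpha$ means that $\beta$ is
a summand of $\alpha$, and $\beta\ll\alpha$ (``$\alpha$ \emph{absorbs}
$\beta$'') means that $\alpha+\beta=\alpha$. An element is \emph{directly
finite} if it absorbs only $0$. We write $\ZZ^+=\set{0,1,2,\dots}$, we
denote by $\two$ the two-element semilattice, and we denote by
$M^{\circ}$ the monoid $M$ with a new zero element adjoined.

The relation
 \begin{equation}\label{Eq:Transl}
 [a\wedge z,b\wedge z]\nearrow[a,a\vee(b\wedge z)]\qquad(a\leq b)
 \end{equation}
and its dual show that meeting or joining with a fixed element does not
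increase the dimension of an interval. The assignment
$\DD(a,b)\mapsto\Theta(a,b)$ defines a homomorphism $\Dim L\to\Conc L$. For
$\theta\in\Con L$, let $I_\theta$ be the set of elements whose image is
contained in $\theta$. It is the submonoid generated by the dimensions of
the $\theta$-intervals. The $I_\theta$ are the \emph{ideals} of $\Dim L$,
that is, its submonoids closed under summands.

Call $\alpha$ and $\beta$ equivalent if $\alpha+\gamma=\beta+\delta$ for
some $\gamma,\delta\in I_\theta$, and denote the quotient by
$\Dim L/I_\theta$. Moving an endpoint of an interval inside its
$\theta$-class does not change the class of its dimension. Hence, as in
\cite{WDim},
 \begin{equation}\label{Eq:Quot}
 \Dim(L/\theta)\cong\Dim L/I_\theta.
 \end{equation}

\begin{lemma}\label{L:Pent}
Let $x\leq y$ and $z$ be elements of a lattice, with $x\wedge z=y\wedge z$
and $x\vee z=y\vee z$. Then both $\DD(x\wedge z,z)$ and $\DD(z,x\vee z)$
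absorb every element of~$I_{\Theta(x,y)}$.
\end{lemma}

\begin{proof}
By duality it suffices to treat $\alpha=\DD(x\wedge z,z)$. Call an interval
\emph{good} if $\alpha$ absorbs the dimension of each of its subintervals.
If $x\leq x'\leq y'\leq y$, then
 \[
 \alpha=\DD(x',x\vee z)=\DD(x',y')+\DD(y',x\vee z)=\DD(x',y')+\alpha,
 \]
so $[x,y]$ is good. Suppose that $[a,b]$ is good, that
$[a,b]\nearrow[c,d]$, and that $c\leq w\leq w'\leq d$. Then $\alpha$
absorbs $\DD(w,d)=\DD(w\wedge b,b)$, and likewise it absorbs $\DD(w',d)$.
As $\DD(w,d)=\DD(w,w')+\DD(w',d)$, it absorbs $\DD(w,w')$. So $[c,d]$ is
good. The argument for lower transposes is dual, and Dilworth's description
concludes the proof.
\end{proof}

Two of our constructions use the following tree. For a set $\Lambda$ with
at least two elements, the \emph{spider} $T(\Lambda)$ has a center $o$ and,
for each $\lambda\in\Lambda$, an infinite \emph{leg}
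$t_{\lambda,1},t_{\lambda,2},\dots$, with $t_{\lambda,1}$ adjacent to $o$.
Every vertex has at least two neighbors. A set of vertices is
\emph{convex} if it contains the path between any two of its members. The
\emph{ends} of a finite convex set are its members that have at most one
neighbor in it. Such a set is the convex hull of its ends, and the ends of
the convex hull of a finite set $Y$ belong to $Y$.

\section{The directly finite part of the dimension monoid}\label{S:Finite}

Throughout this section, $L$ is a \jsd\ lattice. An element of $\Dim L$ is
\emph{small} if there is no nonzero ideal all of whose elements it absorbs.
Directly finite elements are small, and so are the summands of a small
element. An interval is \emph{small} if its dimension is. Small intervals
are closed under subintervals and transposes, and under meeting or joining
with a fixed element.

A filter $\fp$ of $L$ is \emph{locally prime} if it has an element $w$,
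called a \emph{witness}, such that
 \[
 x\vee y\in\fp\Longrightarrow(x\in\fp\text{ or }y\in\fp),
 \qquad\text{for all }x,y\leq w.
 \]
Any element of $\fp$ below a witness is a witness. These filters will play
the part that completely join-irreducible elements play in \cite{W02}. Let
$\Omega$ be the set of all of them, and put
 \[
 S(a,b)=\setm{\fp\in\Omega}{a\notin\fp\text{ and }b\in\fp},
 \qquad\text{for }a\leq b\text{ in }L.
 \]
For $a\leq b\leq c$, the set $S(a,c)$ is the disjoint union of $S(a,b)$ and
$S(b,c)$.

\begin{lemma}\label{L:Exist}
Let $c<d$ in $L$, and let $J$ be a maximal proper ideal of $[c,d]$. Then
$\fp=\setm{x\in L}{(x\wedge d)\vee c\notin J}$ belongs to $S(c,d)$. In
particular, $S(c,d)\neq\es$.
\end{lemma}

\begin{proof}
By maximality, $x\in\fp$ if{f} $(x\wedge d)\vee j=d$ for some $j\in J$. If
$x,y\in\fp$, then the same $j$ may be used for both, and \jsdy\ gives
$(x\wedge y\wedge d)\vee j=d$. So $\fp$ is a filter. It contains $d$ and
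not $c$, and $d$ is a witness because $J$ is closed under joins. Such an
ideal $J$ exists by Zorn's Lemma.
\end{proof}

\begin{lemma}\label{L:Distr}
Let $[c,d]$ be small and let $b\vee c=d$. Then
$w=(w\wedge b)\vee(w\wedge c)$ for every $w\leq d$.
\end{lemma}

\begin{proof}
We first show that if $[a',b']\nearrow[c',d']$ are small, then the maps
$x\mapsto x\vee c'$ and $y\mapsto y\wedge b'$ are mutually inverse on these
intervals. For $x\in[a',b']$, the elements $x$ and
$x'=(x\vee c')\wedge b'\geq x$ have the same meet and the same join with
$c'$. By Lemma~\ref{L:Pent}, the small element $\DD(c',x\vee c')$ absorbs
all of $I_{\Theta(x,x')}$, so $x=x'$. The other identity is dual.

Now put $y=w\vee c$. The above, applied to $[b\wedge c,b]\nearrow[c,d]$,
yields $(y\wedge b)\vee c=y=w\vee c$. By \jsdy, $(w\wedge b)\vee c=y$. Hence
the two elements $(w\wedge b)\vee(w\wedge c)$ and $w$ of $[w\wedge c,w]$
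have the same join with~$c$. Since $[w\wedge c,w]\nearrow[c,y]$ and $[c,y]$
is small, they are equal.
\end{proof}

Let $\phi$ be the congruence generated by all small intervals. By
Dilworth's description, the $\phi$-intervals are those that can be
subdivided into finitely many small intervals.

\begin{lemma}\label{L:Transp}
If $[a,b]\nearrow[c,d]$ are $\phi$-intervals, then $S(a,b)=S(c,d)$.
\end{lemma}

\begin{proof}
The containment $S(a,b)\subseteq S(c,d)$ holds because filters are closed
under meets. Let $\fp\in S(c,d)$, and let $a=x_0\leq\dots\leq x_n=b$ have
small steps. There is $i$ such that $c'=x_i\vee c\notin\fp$ and
$d'=x_{i+1}\vee c\in\fp$. The interval $[c',d']$ is small, and
$x_{i+1}\vee c'=d'$. Choose a witness $w\leq d'$. By Lemma~\ref{L:Distr},
$w=(w\wedge x_{i+1})\vee(w\wedge c')$, whence $x_{i+1}\in\fp$. Therefore
$b\in\fp$, while $a\notin\fp$ as $a\leq c$.
\end{proof}

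For a ring of sets $\cB$, we denote by $\ZZ^+[\cB]$ the additive monoid of
functions generated by the indicator functions $1_X$, for $X\in\cB$.

\begin{theorem}\label{T:Finite}
Let $L$ be a \jsd\ lattice. For $\alpha\in\Dim L$, the following are
equivalent:
\begin{enumerate}
\item $\alpha$ is directly finite;
\item $\alpha$ is small;
\item $\alpha\in I_\phi$.
\end{enumerate}
Furthermore, there are a ring $\cB$ of subsets of $\Omega$ and an
isomorphism $\sigma\colon I_\phi\to\ZZ^+[\cB]$ that sends $\DD(a,b)$ to
$1_{S(a,b)}$, for every small interval $[a,b]$.
\end{theorem}

\begin{proof}
Put $f(a,b)=1_{S(a,b)}$ if $[a,b]$ is a $\phi$-interval, and
$f(a,b)=\infty$ otherwise. By Lemma~\ref{L:Transp}, this is a dimension
function with values in $(\ZZ^+)^\Omega\cup\set{\infty}$. It induces a
homomorphism $\sigma\colon I_\phi\to(\ZZ^+)^\Omega$. By
Lemma~\ref{L:Exist}, $\sigma(\beta)=0$ only for $\beta=0$. If
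$\alpha\in I_\phi$ and $\beta\ll\alpha$, then $\beta\in I_\phi$ and
$\sigma(\beta)=0$. This proves (iii)$\Rightarrow$(i), and the implications
(i)$\Rightarrow$(ii)$\Rightarrow$(iii) are immediate.

Let $[a,b]$ be small and let $z\in L$. To \emph{cut} $[a,b]$ by $z$ is to
subdivide it at $m=a\vee(b\wedge z)$. By \eqref{Eq:Transl} and
Lemma~\ref{L:Transp},
 \begin{equation}\label{Eq:Cut}
 \begin{aligned}
 S(a,m)&=S(a\wedge z,b\wedge z)=\setm{\fp\in S(a,b)}{z\in\fp},\\
 S(m,b)&=\setm{\fp\in S(a,b)}{z\notin\fp}.
 \end{aligned}
 \end{equation}

We claim that small intervals with $S(a,b)=S(c,d)$ have the same
dimension. Cut $[a,b]$ by $d$. The upper piece is trivial, by
\eqref{Eq:Cut} and Lemma~\ref{L:Exist}, so
$[a\wedge d,b\wedge d]\nearrow[a,b]$. Next cut $[a\wedge d,b\wedge d]$ by
$c$. This time the lower piece is trivial, which means that
$b\wedge c\leq a\wedge d$. By symmetry, $a\wedge d=b\wedge c$, and the same
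interval $[a\wedge d,b\wedge d]$ is also a transpose of $[c,d]$. The claim
follows.

Consider finitely many small intervals, and let $Z$ be the set of their
endpoints. Call \emph{cells} the nonempty sets of the form
$\setm{\fp\in\Omega}{\fp\cap Z=Y}$, for $Y\subseteq Z$. For each given
interval $[a,b]$, the set $S(a,b)$ is a union of cells. Cut $[a,b]$
successively by all elements of $Z$. By \eqref{Eq:Cut}, the nontrivial
pieces correspond bijectively, under $S$, to the cells contained in
$S(a,b)$. By the claim, the dimension of a piece depends only on its cell.
Hence a sum $\alpha$ of dimensions of the given intervals is determined by
the values of $\sigma(\alpha)$ on the cells. This proves that $\sigma$ is
one-to-one. The same decomposition shows that the finite disjoint unions of
sets $S(a,b)$, for $[a,b]$ small, form a ring of sets $\cB$. The range of
$\sigma$ is $\ZZ^+[\cB]$.
\end{proof}

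In particular, a chain in a \jsd\ lattice never contains two nonoverlapping
nontrivial intervals with the same directly finite dimension. So such an
interval cannot be halved, as it could in a continuous geometry of
type~II.

\section{Minimal congruences}\label{S:Min}

\begin{corollary}\label{C:Atom}
Let $\theta$ be an atom in the congruence lattice of a \jsd\ lattice $L$.
Then exactly one of the following holds:
\begin{itemize}
\item[(I)] $I_\theta\cong\ZZ^+$, and every $\theta$-class has at most two
elements;
\item[(III)] $I_\theta\cong\two$.
\end{itemize}
In particular, if $L$ is simple and has more than two elements, then
$\Dim L\cong\two$.
\end{corollary}

\begin{proof}
Suppose that $\theta\subseteq\phi$. Any two nontrivial $\theta$-intervals
generate the same congruence, so the dimension of each lies below a
multiple of the dimension of the other. By Theorem~\ref{T:Finite}, they
have the same set $S$, and thus the same dimension $\delta$. As $\delta$ is
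directly finite, (I) holds.

Otherwise $\theta\cap\phi$ is zero. By Theorem~\ref{T:Finite}, every
nonzero $\alpha\in I_\theta$ absorbs a nonzero ideal. That ideal is
contained in $I_\theta$, so it equals $I_\theta$. Hence
$\alpha=\alpha+\beta=\beta$ for all nonzero $\alpha,\beta\in I_\theta$.
\end{proof}

\begin{corollary}\label{C:SI}
Let $L$ be a subdirectly irreducible \jsd\ lattice with monolith $\theta$.
If some $\theta$-class has more than two elements, then
$\Dim L\cong(\Dim(L/\theta))^{\circ}$. Otherwise, $L/\theta$ is \jsd.
\end{corollary}

\begin{proof}
In the first case, $I_\theta=\set{0,e}$ with $2e=e$, by
Corollary~\ref{C:Atom}. So $\theta\not\subseteq\phi$, which forces $\phi$
to be zero. By Theorem~\ref{T:Finite}, every nonzero element of $\Dim L$
absorbs a nonzero ideal, and therefore absorbs $e$. Hence the projection
$\Dim L\to\Dim L/I_\theta$ is bijective on the nonzero elements, and
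\eqref{Eq:Quot} applies.

In the second case each $\theta$-class has a least element. Sending a class
to its least element preserves joins, so \jsdy\ passes to $L/\theta$.
\end{proof}

\section{Every lattice lies above a monolith}\label{S:Cover}

We now show that in the first case of Corollary~\ref{C:SI}, the quotient is
arbitrary. Fix a lattice $K$, put $\Lambda=\ZZ\times K$ and $T=T(\Lambda)$,
and let $P$ be the disjoint union of $\Lambda$ and $T$. A subset $X$ of $P$
is \emph{closed} if it satisfies the following rules:
\begin{itemize}
\item[(C1)] if $(n,a)\in X$ and $b\leq a$, then $(n,b)\in X$;
\item[(C2)] if $(n,a),(n,b)\in X$ and $m\geq n+2$, then $(m,a\vee b)\in X$;
\item[(C3)] if $o\in X$ and $(n,a)\in X$, then $(n+1,a)\in X$;
\item[(C4)] $X\cap T$ is convex;
\item[(C5)] if $\lambda\in X\cap\Lambda$ and $X$ meets the leg $\lambda$,
then $t_{\lambda,1}\in X$.
\end{itemize}
Delaying joins by a change of level, as in (C2), is a familiar way of
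obtaining \jsdy, compare \cite{AGT}. The other rules will make the kernel
of the projection onto $K$ a monolith.

The closure $\cl(Y)$ of a finite set $Y$ is computed in three stages. First
take the convex hull of $Y\cap T$. Then close under (C1)--(C3). Finally, if
the hull is a nonempty subset of a leg $\lambda$ and $\lambda$ has been
obtained, prolong the hull to $t_{\lambda,1}$. The last stage does not add
$o$, so it does not affect the second one.

Let $L$ be the set of closures of those finite subsets of $P$ that meet
$\Lambda$. Put $X_n=\setm{a\in K}{(n,a)\in X}$. A closed set $X$ belongs to
$L$ if{f} $X\cap T$ is finite, each $X_n$ is a finite union of principal
ideals, $X_n=\es$ for all sufficiently small $n$, and there is $h(X)\in K$
such that $X_n=\dnw h(X)$ for all sufficiently large $n$. Here $h(X)$ is the
join of the second coordinates of the generators that lie in $\Lambda$.
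Consequently $L$ is a lattice, with $X\wedge Y=X\cap Y$ and
$X\vee Y=\cl(X\cup Y)$, and $h\colon L\to K$ is a surjective lattice
homomorphism.

\begin{lemma}\label{L:LSD}
The lattice $L$ is \jsd.
\end{lemma}

\begin{proof}
Let $X\in L$. Call $x\in X$ \emph{extreme} if $X\setminus\set{x}$ is
closed. Let $E$ be the set of extreme points. We show that $X'=\cl(E)$
equals $X$.

All ends of $X\cap T$ are extreme, except in the case where
$X\cap T=\set{t_{\lambda,1},\dots,t_{\lambda,k}}$ with $k\geq2$ and
$\lambda\in X$. In particular, if $o\in X$, then $o\in X'$. Let $a$ be
maximal in $X_n$. If $(n,a)$ is not extreme, then it follows by (C2) or
(C3) from points of $X$ of lower level, together possibly with $o\in X$.
By induction on $n$, we obtain $X\cap\Lambda\subseteq X'$. In the
exceptional case, $t_{\lambda,k}$ is extreme, and (C5) yields
$t_{\lambda,1}\in X'$. So $X\cap T\subseteq X'$ in all cases, and $X'=X$.

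Now let $X=U\vee V=U\vee W$ in $L$. Every extreme point of $X$ lies in both
$U\cup V$ and $U\cup W$. Thus $E\subseteq U\cup(V\cap W)$, and
$X=U\vee(V\wedge W)$.
\end{proof}

\begin{lemma}\label{L:Mono}
Every nonzero congruence $\psi$ of $L$ contains $\ker h$.
\end{lemma}

\begin{proof}
We write $\equiv$ for congruence modulo $\psi$. The sets
 \[
 Z_{n,a}=\setm{(m,b)\in\Lambda}{m\geq n\text{ and }b\leq a}
 \]
belong to $L$; we call them \emph{tails}. Finitely many given elements of
$L$ contain a common tail, and this tail can be chosen to omit a given
element of $\Lambda$. Say that $x\in P$ is \emph{collapsed} if
$x\in Y\setminus X$ for some $X\equiv Y$. Since $\psi$ is nonzero, some
point is collapsed.

Suppose that $\lambda\in\Lambda$ is collapsed by $X\equiv Y$. Meeting with
$\cl\set{\lambda}$, we may assume that $Y=\cl\set{\lambda}$ and
$X\subseteq Y$. Then $X'=X\cup\set{t_{\lambda,2}}$ belongs to $L$, and
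$X'\equiv X'\vee Y$. The latter set contains $t_{\lambda,1}$ by (C5). So in
any case some vertex of $T$ is collapsed.

For every collapsed vertex $t$,
 \begin{equation}\label{Eq:Add}
 U\equiv\cl(U\cup\set{t}),\qquad\text{for all }U\in L.
 \end{equation}
Indeed, let $t\in Y\setminus X$ with $X\equiv Y$. Choose a tail
$Z\subseteq X\cap Y\cap U$ that omits the index of the leg through $t$, if
there is one. Then $Z\cup\set{t}\in L$. Meeting $X\equiv Y$ with this
element gives $Z\equiv Z\cup\set{t}$, and joining with $U$ gives
\eqref{Eq:Add}.

Let $t'$ be a neighbor of a collapsed vertex $t$, and let $t''\neq t$ be
another neighbor of $t'$. For a suitable tail $Z$, the set
$U=Z\cup\set{t''}$ belongs to $L$, and \eqref{Eq:Add} shows that $t'$ is
collapsed. Therefore all vertices of $T$ are collapsed. By
\eqref{Eq:Add} again, $X\equiv X\setminus T$ for every $X\in L$.

The set $Y_{n,a}=\cl\set{(n,a)}$ is $Z_{n,a}$ with the level $n+1$ removed.
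By \eqref{Eq:Add} and (C3), $Y_{n,a}\equiv Z_{n,a}\cup\set{o}\equiv Z_{n,a}$.
It follows that
 \[
 Z_{n+1,a}=Z_{n,a}\cap Z_{n+1,a}\equiv Y_{n,a}\cap Y_{n+1,a}=Z_{n+3,a}.
 \]
Congruence classes are convex, so for fixed $a$ all the tails $Z_{n,a}$ are
congruent. If $h(X)=a$, then
$Z_{n,a}\subseteq X\setminus T\subseteq Z_{-n,a}$ for large $n$. Thus
$X\equiv Z_{0,a}$.
\end{proof}

The classes of $\ker h$ are infinite. So Lemmas \ref{L:LSD} and
\ref{L:Mono}, together with Corollary~\ref{C:SI}, give the main result of
this section.

\begin{theorem}\label{T:Cover}
For every lattice $K$, there is a subdirectly irreducible \jsd\ lattice
$L$, with monolith $\theta$, such that
 \[
 L/\theta\cong K\qquad\text{and}\qquad\Dim L\cong(\Dim K)^{\circ}.
 \]
In particular, $\Con L$ is $\Con K$ with a new least element adjoined.
\end{theorem}

\begin{example}
Let $K$ be an irreducible continuous geometry of type~II, so that
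$\Dim K\cong\RR^+$ (see \cite{WDim}), and let $d\colon K\to[0,1]$ be its
von Neumann dimension. Then $\Dim L\cong(\RR^+)^{\circ}$. Two nontrivial
intervals $[X,Y]$ of $L$ have the same dimension exactly when the real
numbers $d(h(Y))-d(h(X))$ agree, and every number in $[0,1]$ occurs.
\end{example}

\section{Congruence lattices with at most $\aleph_1$ compact
elements}\label{S:Aleph1}

\begin{proposition}\label{P:Schmidt}
Let $B$ be a generalized Boolean algebra and let
$(s_\lambda)_{\lambda\in\Lambda}$ be a family of join-preserving maps
$B\to B$. There is a \jsd\ lattice with zero whose congruence lattice is
isomorphic to the lattice of those ideals of $B$ that are closed under all
the $s_\lambda$.
\end{proposition}

\begin{proof}
Call these ideals \emph{invariant}. Each $s_\lambda$ respects congruence
modulo an invariant ideal. After factoring by the least invariant ideal, we
may assume that $s_\lambda(0)=0$ for all $\lambda$. After adding copies of
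the identity, we may assume that $|\Lambda|\geq2$. Put $T=T(\Lambda)$, and
represent $B$ as a ring of subsets of a set $W$.

For a finitely supported map $x\colon T\to B$ and $w\in W$, put
$x_w=\setm{t\in T}{w\in x(t)}$. Let $L$ consist of those $x$ such that,
for each $w$, the set $x_w$ is convex, and it contains $t_{\lambda,1}$
whenever it meets the leg $\lambda$ and $w\in s_\lambda(x(o))$. Above any
finitely supported $x$ there is a least element $\hat x$ of $L$. It is
given by
 \begin{align*}
 \bar x(t)&=\bigvee\setm{x(t')\wedge x(t'')}
 {t\text{ lies on the path from }t'\text{ to }t''},\\
 \hat x(o)&=\bar x(o),\qquad
 \hat x(t_{\lambda,j})=\bar x(t_{\lambda,j})\vee\bigvee_{k\geq j}
 \bigl(\bar x(t_{\lambda,k})\wedge s_\lambda(\bar x(o))\bigr).
 \end{align*}
Thus $\bar x_w$ is the convex hull of $x_w$, and $\hat x_w$ differs from it
at most by a prolongation along one leg $\lambda$ to $t_{\lambda,1}$. So $L$
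is a lattice, with pointwise meets. The join of two elements is obtained by
applying $x\mapsto\hat x$ to their pointwise join.

Let $u=x\vee y=x\vee z$ in $L$, and put $u'=x\vee(y\wedge z)\leq u$. Call
$w$ \emph{exceptional} if $u_w=\set{t_{\lambda,1},\dots,t_{\lambda,k}}$
with $k\geq2$ and $w\in s_\lambda(u(o))$. If $w$ is not exceptional, then
every end of $u_w$ lies in both $x_w\cup y_w$ and $x_w\cup z_w$, whence
$u'_w=u_w$. This applies to all $w\in u(o)$, so $u'(o)=u(o)$. If $w$ is
exceptional, the same reasoning gives $t_{\lambda,k}\in u'_w$. As
$w\in s_\lambda(u'(o))$, we get $u'_w=u_w$ again. Hence $L$ is \jsd.

By the formulas above, pointwise congruence modulo an invariant ideal $J$
is a congruence $\theta_J$ of $L$. For $b\in B$, let $b^t\in L$ have the
value $b$ at $t$ and the value $0$ elsewhere. Since
$J=\setm{b}{b^o\equiv0\pmod{\theta_J}}$, the map $J\mapsto\theta_J$ is an
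order-embedding.

Let $\psi\in\Con L$, and put $J_t=\setm{b\in B}{b^t\equiv0\pmod\psi}$, an
ideal of $B$. Let $t$ and~$t''$ be distinct neighbors of $t'$. Then
$b^{t'}\leq b^t\vee b^{t''}$ and $b^{t'}\wedge b^{t''}=0$, so
$J_t\subseteq J_{t'}$. Hence all the $J_t$ are equal to one ideal $J$. For
$c=s_\lambda(b)$ we have
 \[
 c^{t_{\lambda,1}}\leq b^o\vee c^{t_{\lambda,2}}\qquad\text{and}\qquad
 c^{t_{\lambda,1}}\wedge c^{t_{\lambda,2}}=0,
 \]
so $J$ is invariant. Finally, let $x\leq y$ in $L$ and put
$d_t=(y(t)\setminus x(t))^t$. Then $y=x\vee\bigvee_td_t$,
$d_t\leq y$, and $x\wedge d_t=0$. Thus $x\equiv y\pmod\psi$ if{f} every
$y(t)\setminus x(t)$ belongs to $J$. That is, $\psi=\theta_J$.
\end{proof}

A congruence $\rho$ of a join-semilattice is \emph{monomial} if every class
has a largest element. It is \emph{weakly distributive} if
$z\equiv x\vee y$ implies that $z\leq x'\vee y'$ for some $x'\equiv x$ and
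$y'\equiv y$. A semilattice satisfies \emph{Schmidt's condition} if it is
the quotient of the join-semilattice of a generalized Boolean algebra by a
join of weakly distributive monomial congruences. This condition holds for
every distributive semilattice with zero of cardinality at most $\aleph_1$
(Huhn \cite{Huhn}), and for every distributive lattice with zero (Schmidt
\cite{Sch81}); see also the survey \cite{TW}.

\begin{theorem}\label{T:Aleph1}
Let $A$ be a distributive algebraic lattice. If $A$ has at most~$\aleph_1$
compact elements, or if its compact elements form a sublattice, then $A$ is
isomorphic to the congruence lattice of a \jsd\ lattice with zero.
\end{theorem}

\begin{proof}
The semilattice of compact elements of $A$ has the form
$B/\bigvee_\lambda\rho_\lambda$ given by Schmidt's condition, and $A$ is
isomorphic to its ideal lattice. Let $s_\lambda(x)$ be the largest element
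of the $\rho_\lambda$-class of $x$. The map $s_\lambda$ is isotone, and it
preserves joins by weak distributivity. The ideals of the quotient
correspond to the ideals of $B$ that are unions of $\rho_\lambda$-classes
for every $\lambda$. These are the ideals closed under all the
$s_\lambda$, so Proposition~\ref{P:Schmidt} applies.
\end{proof}

\section{A counterexample with $\aleph_2$ elements}\label{S:Aleph2}

Quotients of \jsd\ lattices can be arbitrary. The next lemma shows that
quotients by complemented congruences cannot.

\begin{lemma}\label{L:Prime}
Let $L$ be \jsd\ and let $\theta$, $\tau$ be complementary congruences of
$L$. If $u<v$ and $u\not\equiv v\pmod\theta$, then the lattice $[u,v]$ has
a prime filter that is a union of classes of the restriction of $\theta$.
\end{lemma}

\begin{proof}
Subdivide $[u,v]$ into $\theta$-intervals and $\tau$-intervals, and let
$[c,d]$ be the last piece that is not a $\theta$-interval. Then $c<d$, the
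congruence $\theta$ is trivial on $[c,d]$, and $d\equiv v\pmod\theta$. For
$x\in[u,v]$, put $g(x)=(x\wedge d)\vee c$. The map $g$ is constant on
$\theta$-classes, and $g(x)\equiv x\vee c\pmod\theta$. Hence $g(x\vee y)$
and $g(x)\vee g(y)$ are $\theta$-congruent elements of $[c,d]$, so they are
equal.

Let $J$ be a maximal proper ideal of $[c,d]$. By Lemma~\ref{L:Exist}, the
set $\setm{x\in[u,v]}{g(x)\notin J}$ is a filter containing $v$ and not $u$.
Its complement is an ideal, because $g$ preserves joins.
\end{proof}

Let $M_3$ be the five-element modular nondistributive lattice. Let $K$ be
the free bounded lattice on generators $x_\xi$, for $\xi<\omega_2$, in the
variety generated by $M_3$. Every map $w\colon\omega_2\to M_3$ extends to
a $0,1$-homomorphism $\bar w\colon K\to M_3$, and the kernels of these
homomorphisms meet to zero. For a finite set $Y\subseteq\omega_2$, the
$0,1$-sublattice $K_Y$ generated by $\setm{x_\xi}{\xi\in Y}$ is finite.

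\begin{theorem}\label{T:Aleph2}
No \jsd\ lattice has congruence lattice isomorphic to $\Con K$.
\end{theorem}

\begin{proof}
Suppose that $L$ is \jsd, and identify $\Con L$ with $\Con K$ by an
isomorphism. The largest congruence is compact, so it equals
$\Theta_L(u,v)$ for some $u<v$ in $L$. Put $\alpha_\xi=\Theta_K(0,x_\xi)$
and $\beta_\xi=\Theta_K(x_\xi,1)$. For each $\xi$, choose a finite chain
$C_\xi$ from $u$ to $v$ in $L$ and color its steps red or blue, in such a
way that $\alpha_\xi$ collapses the red steps and $\beta_\xi$ collapses the
blue ones.

For $\xi\neq\eta$, let $\gamma_{\xi\eta}$ be the join of the congruences
 \begin{equation}\label{Eq:Cell}
 \Theta_L\bigl((p\wedge s)\vee(q\wedge r),\,q\wedge s\bigr),
 \end{equation}
where $[p,q]$ is a step of $C_\xi$ and $[r,s]$ is a step of $C_\eta$ of the
same color. The congruence \eqref{Eq:Cell} is contained in
$\Theta_L(p,q)\wedge\Theta_L(r,s)$. Thus $\gamma_{\xi\eta}$ is compact, and
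 \begin{equation}\label{Eq:Bound}
 \gamma_{\xi\eta}\leq(\alpha_\xi\wedge\alpha_\eta)\vee
 (\beta_\xi\wedge\beta_\eta).
 \end{equation}
Choose a finite set $\Phi\set{\xi,\eta}\subseteq\omega_2$ such that
$\gamma_{\xi\eta}$ is generated, as a congruence of $K$, by pairs from
$K_{\Phi\set{\xi,\eta}}$. By Kuratowski's theorem \cite{Kur}, there is a
three-element set $H\subseteq\omega_2$ such that
$\zeta\notin\Phi(H\setminus\set{\zeta})$ for all $\zeta\in H$. Let $w$ send
$H$ onto the three atoms of $M_3$, and all other ordinals to $0$.

We claim that $\gamma_{\xi\eta}\leq\ker\bar w$ for distinct
$\xi,\eta\in H$. Let $w_\xi$ send $\xi$ to $1$ and all other ordinals to
$0$, and define $w_\eta$ likewise. The kernel of $\bar w_\xi$ contains
$\beta_\xi$ and $\alpha_\eta$, so it contains $\gamma_{\xi\eta}$ by
\eqref{Eq:Bound}. The same holds for $\bar w_\eta$. On
$K_{\Phi\set{\xi,\eta}}$, the map $\bar w$ takes its values in the square
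$\set{0,w(\xi),w(\eta),1}$, and its kernel is the intersection of the
kernels of $\bar w_\xi$ and $\bar w_\eta$. The claim follows.

Let $Y$ be the union of $H$ and the three sets $\Phi\set{\xi,\eta}$, for
distinct $\xi,\eta\in H$. The congruence lattice of the finite modular
lattice $K_Y$ is Boolean, and the kernel $\theta_0$ of $\bar w$ on $K_Y$ is
a coatom of it. Let $\tau_0$ be the complementary atom. Let $\theta$ and
$\tau$ be the congruences of $K$ generated by $\theta_0$ and $\tau_0$. Then
$\theta\vee\tau$ is the largest congruence, and $\theta\leq\ker\bar w$ is
proper. By the claim, $\theta$ contains the three congruences
$\gamma_{\xi\eta}$.

For any $w'\colon\omega_2\to M_3$, the kernel of $\bar w'$ on $K_Y$ either
contains $\tau_0$ or is contained in $\theta_0$. In the second case it
equals $\theta_0$, because $K_Y/\theta_0$ already has five elements. So
$\ker\bar w'$ contains $\theta$ or $\tau$, and therefore
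$\theta\wedge\tau=0$.

Now apply Lemma~\ref{L:Prime} in $L$. It gives a prime filter $F$ of
$[u,v]$ that is saturated under $\theta$. Each chain $C_\xi$ has exactly one
step whose upper end is in $F$ and whose lower end is not. For two distinct
indices $\xi,\eta\in H$, these steps $[p,q]$ and $[r,s]$ have the same
color. Then $q\wedge s\in F$ and $(p\wedge s)\vee(q\wedge r)\notin F$. But
these two elements are congruent modulo $\gamma_{\xi\eta}\leq\theta$, a
contradiction.
\end{proof}

By Theorem~\ref{T:Cover}, the lattice $\Con K$ becomes the congruence
lattice of a \jsd\ lattice as soon as one new least element is adjoined.

\section{Dimension-preserving atomistic extensions}\label{S:Atom}

Let $K$ be a finite lattice, and let $\J(K)$ be its set of join-irreducible
elements. For $p,q\in\J(K)$, the relation $p\DR q$ means that $q$ belongs
to a minimal nontrivial join-cover of $p$, see \cite{FJN}. We denote by
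$\tr$ the transitive closure of $\DR$, and by $\utr$ its reflexive and
transitive closure. We put $\J(a)=\J(K)\cap\dnw a$, and
$\DD(p)=\DD(p_*,p)$, where $p_*$ is the lower cover of $p$. We shall use
the following result \cite[Corollary~4.5]{W02}.
\begin{itemize}
\item[(W1)] If $K$ is finite and \jsd, then $\Dim K$ is presented by the
generators $\DD(p)$, for $p\in\J(K)$, and the relations $\DD(p)\ll\DD(q)$,
for $p\tr q$.
\end{itemize}
A \emph{convex geometry} on a finite set $P$ is a closure system containing
$\es$ in which every closed set other than $P$ can be enlarged by one point
to a closed set. Equivalently, $\es$ is closed and two distinct points
outside a closed set never generate the same closed set over it
\cite{EJ}. The lattice of closed sets is then \jsd\ \cite{AGT}.

Atomistic extensions of finite \jsd\ lattices are constructed in
\cite{AGT} and \cite{AN}. To preserve dimension, we must also keep the
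relation $\tr$ from growing.

\begin{theorem}\label{T:Atom}
Every finite \jsd\ lattice $K$ has a $0,1$-embedding into a finite
atomistic \jsd\ lattice $L$ such that the induced map $\Dim K\to\Dim L$ is
an isomorphism.
\end{theorem}

\begin{proof}
Put $P=\J(K)$. For $p\in P$ and a minimal nontrivial join-cover $Y$ of $p$,
put
 \[
 R(p,Y)=\setm{q\in P}{p\tr q\text{ and }q\leq y\text{ for some }y\in Y}.
 \]
This set contains $Y$. Call $X\subseteq P$ \emph{stable} if
$R(p,Y)\subseteq X$ always implies that $p\in X$. Every $\J(a)$ is stable.
Moreover, a stable set containing $\J(a)\cup\J(b)$ contains $\J(a\vee b)$,
because a nontrivial join-cover $\set{a,b}$ can be refined to a minimal one.

Let $L$ consist of the stable sets from which $P$ can be reached through
stable sets by adding one point at a time. If $X,X'\in L$, then
intersecting such a chain for $X$ with $X'$ leads from $X\cap X'$ to $X'$.
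So $L$ is closed under intersection.

Let $v$ cover $u$ in $K$. By \jsdy, there is a least $m$ with $u\vee m=v$.
It is join-irreducible, and it is the least element of
$\J(v)\setminus\J(u)$. We claim that every $X$ with
$\J(u)\subseteq X\subseteq\J(v)\setminus\set{m}$ is stable. Let
$R(p,Y)\subseteq X$. If $Y\subseteq\J(u)$, then $p\in\J(u)$. Otherwise pick
$y\in Y\setminus\J(u)$, so that $m<y$. Then $\set{u,m}$ is a nontrivial
join-cover of $y$, and any minimal one refining it contains $m$. Hence
$p\DR y\DR m$, so $m\in R(p,Y)\subseteq X$, a contradiction. This proves
the claim.

It follows that whenever $a\leq b$, we can pass from $\J(a)$ to $\J(b)$
through stable sets, one point at a time. So $L$ is a convex geometry, and
$a\mapsto\J(a)$ is a $0,1$-embedding of $K$ into $L$.

Let $q\in P$, and let $X\subseteq\J(q_*)$ be stable. If
$R(p,Y)\subseteq X\cup\set{q}$, then $Y$ is an antichain with at least two
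elements below $q$. So $q\notin R(p,Y)$, and $p\in X$. Thus $X\cup\set{q}$
is stable. Adding $q$ to all members of a chain from $\es$ to $\J(q_*)$
gives a chain from $\set{q}$ to $\J(q)$. Hence $\set{q}\in L$, and $L$ is
atomistic.

Suppose that $\set{p}\DR\set{q}$ in $L$. Then $p\neq q$, and there is
$X\in L$ with $p\notin X$ and $p\in X\vee\set{q}$. Let $N$ be the set of
all $r\in P$ for which $p\utr r$ fails. If $r\notin N$, then every
$R(r,Y)$ is disjoint from $N$. So the union of $N$ with a stable set is
stable, and therefore $X\cup N\in L$. As $p\notin X\cup N$, we get
$q\notin N$, that is, $p\tr q$ in $K$.

By (W1), the assignment $\DD(\set{p})\mapsto\DD(p)$ therefore defines a
homomorphism $\Dim L\to\Dim K$. Since
$[\es,\set{p}]\nearrow[\J(p_*),\J(p)]$, it is inverse to the induced map on
the generators.
\end{proof}

\section{The dimension monoids of finite lattices}\label{S:Range}

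Let $\tr$ be a transitive antisymmetric relation on a finite set $P$. Let
$\EE(P,\tr)$ be the commutative monoid with generators $\bar p$, for
$p\in P$, and relations $\bar p\ll\bar q$, for $p\tr q$. These are the
finitely generated \emph{primitive} monoids, and the monoid determines
$(P,\tr)$ up to isomorphism, see R.S. Pierce \cite{Pie}. We call $p$
\emph{reflexive} if $p\tr p$, and we say that $q$ is \emph{above} $p$ if
$p\tr q$ and $p\neq q$. Define
 \[
 \tilde q(p)=\begin{cases}
 \infty&\text{if }p\tr q,\\
 1&\text{if }p=q\text{ and }p\text{ is not reflexive},\\
 0&\text{otherwise.}
 \end{cases}
 \]
We need three more facts from \cite{W02}.
\begin{itemize}
\item[(W2)] For a finite lattice $L$, the monoid $\Dim L$ is primitive and
is generated by the $\DD(x)$, for $x\in\J(L)$. If $x,y,a$ are distinct
atoms with $x\leq y\vee a$ and $y\nleq x\vee a$, then $\DD(x)\ll\DD(y)$
(Theorem~4.4 and Lemma~4.2).
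\item[(W3)] For each $x\in\J(L)$, there is a dimension function $d_x$ on
$L$ such that $d_x(y_*,y)=\tilde y(x)$ for all $y\in\J(L)$, where $\tilde y$
is computed in $(\J(L),\tr)$ (Corollary~6.2).
\item[(W4)] The assignment $\bar q\mapsto\tilde q$ embeds $\EE(P,\tr)$ into
$(\ZZ^+\cup\set{\infty})^P$ (Lemma~5.2).
\end{itemize}
For congruence lattices, the condition on pairs of maximal elements in (ii)
below is due to Adaricheva, Freese, and Nation \cite{AFN}.

\begin{theorem}\label{T:Range}
Let $\tr$ be a transitive antisymmetric relation on a finite set $P$, and
put $M=\EE(P,\tr)$.
\begin{enumerate}
\item $M$ is the dimension monoid of a finite lattice. Thus the dimension
monoids of finite lattices are exactly the finitely generated primitive
monoids.
\item $M$ is the dimension monoid of a finite \jsd\ lattice if{f} no
maximal element of $P$ is reflexive and every nonmaximal element has at
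least two maximal elements above it.
\item $M$ is the dimension monoid of a finite lower bounded lattice if{f}
the condition in \textup{(ii)} holds and no element of $P$ is reflexive.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Necessity in} (ii). Let $L$ be finite and \jsd, with $\Dim L\cong M$.
By Theorem~\ref{T:Atom}, we may assume that $L$ is atomistic. By (W1),
$(P,\tr)$ is obtained from $(\J(L),\tr)$ by identifying mutually related
atoms. Let $x$ be an atom with a nontrivial join-cover, and put
$U=\setm{y\in\J(L)}{x\utr y}$. Choose a minimal set $Y\subseteq U$ with
$\bigvee Y=\bigvee U$. As $|U|\geq2$, we have $|Y|\geq2$.

Suppose that some $y\in Y$ has a minimal nontrivial join-cover $Z$. Then
$Z\subseteq U$, and $(Y\setminus\set{y})\cup Z$ also has join $\bigvee U$.
In a \jsd\ lattice, two finite sets with the same join have that join again
when replaced by their pairwise meets (see \cite[Chapter~I]{FJN}). As we are
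dealing with atoms, $\bigvee U=\bigvee(Y\setminus\set{y})$, a contradiction.
So the members of $Y$ give distinct maximal nonreflexive elements of $P$
above the class of $x$. This proves both conditions.

\smallskip
\emph{Construction.} Attach to the elements $p\in P$ disjoint sets $A_p$,
as follows. If $p$ is not maximal, put $A_p=\set{p^0,p^1}$ when $p$ is
reflexive, and $A_p=\set{p^0}$ otherwise. If $p$ is maximal, then in case
(ii) let $A_p$ be a singleton. In case (i), let it have four elements when
$p$ is reflexive, and three elements otherwise.

For nonmaximal $p$, let $U_p$ be the union of the $A_q$ with $q$ above $p$.
Choose distinct points $a_p^0,a_p^1\in U_p$ that belong to sets $A_q$ with
$q$ maximal. Let $L$ be the lattice of subsets of $\bigcup_pA_p$ closed
under the following rules, where $x\leftarrow Z$ means that a set
containing $Z$ contains $x$:
\begin{itemize}
\item[(R1)] $x\leftarrow\set{a_p^0,a_p^1}$, for $p$ nonmaximal and
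$x\in A_p$;
\item[(R2)] $p^i\leftarrow\set{p^{1-i},a_p^i}$, for $p$ nonmaximal and
reflexive, and $i=0,1$;
\item[(R3)] $p^0\leftarrow\set{y,a}$, for $p$ nonmaximal, $y\in U_p$, and
$a\in\set{a_p^0,a_p^1}\setminus\set{y}$;
\item[(R4)] in case (i) only, $x\leftarrow A_p\setminus\set{x}$, for $p$
maximal and $x\in A_p$.
\end{itemize}
The lattice $L$ is atomistic, and each rule is a minimal nontrivial
join-cover. The rules with conclusion in $A_p$ have their premises in $A_p$
and in the sets $A_q$ with $q$ above $p$. Hence, for $x\in A_p$ and
$y\in A_q$,
 \begin{equation}\label{Eq:Dep}
 x\tr y\text{ in }L\quad\text{if{f}}\quad
 p\tr q,\text{ or }p=q\text{ and }|A_p|=3.
 \end{equation}

\smallskip
\emph{Sufficiency in} (ii). Suppose that distinct points $x$, $y$ outside a
closed set $X$ generate the same closed set over $X$. Then $x\tr y\tr x$, so
$\set{x,y}=\set{p^0,p^1}$ for some $p$. Adding $p^{1-i}$ to $X$ creates no
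new point of $U_p$, so $p^i$ must be obtained by (R2). Hence
$a_p^0,a_p^1\in X$, and (R1) gives $x\in X$, a contradiction. Thus $L$ is a
convex geometry, and so it is \jsd. By (W1) and \eqref{Eq:Dep},
$\Dim L\cong M$.

Assertion (iii) follows, because the finite lower bounded lattices are the
finite lattices without $\DR$-cycles, and they are \jsd\ \cite{FJN}.

\smallskip
\emph{Proof of} (i). For each rule $x\leftarrow\set{y,a}$ listed in (R2) or
(R3), the closure of $\set{x,a}$ meets $U_p$ only in $a$ and does not
contain $y$. So $\DD(x)\ll\DD(y)$, by (W2). In particular, for nonmaximal
reflexive $p$, the elements $\DD(p^0)$ and $\DD(p^1)$ are equal and
idempotent.

Let $p$ be maximal. The complement of $A_p$ is closed, and the interval
above it is the lattice of closed subsets of $A_p$. This is either $M_3$ or
the lattice of flats of four points in general position in a plane. Its
atoms are pairwise perspective, so all $x\in A_p$ have the same dimension
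$\delta$. In the second case, two disjoint lines $\ell$ and $\ell'$ give
$2\delta=\DD(0,\ell)=\DD(\ell',1)=\delta$.

Therefore there is a surjective homomorphism $M\to\Dim L$ that sends
$\bar q$ to the common dimension of the points of $A_q$. For each $p\in P$,
there is a dimension function on $L$ with the value $\tilde q(p)$ at all
points of $A_q$, for every $q$. Indeed, if $|A_p|\neq3$, take $d_x$ with
$x\in A_p$, and use (W3) and \eqref{Eq:Dep}. If $|A_p|=3$, pull back the
length of intervals along the homomorphism $L\to M_3$, $X\mapsto X\cap A_p$.
By (W4), the map $M\to\Dim L$ is one-to-one.
\end{proof}

\section{Open problems}\label{S:Pbs}

Our constructions control only one of the two semidistributive laws.

\begin{problem}
Can the lattices of Theorems \ref{T:Cover} and \ref{T:Aleph1} be made
meet-semidistributive as well?
\end{problem}

Theorem~\ref{T:Finite} describes the directly finite part of the dimension
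monoid, and Theorem~\ref{T:Cover} shows what can happen when that part is
zero. Their interaction is not understood.

\begin{problem}
Let $L$ be a \jsd\ lattice in which every nonzero congruence meets $\phi$
nontrivially. Which extensions of $\Dim(L/\phi)$ by $\ZZ^+[\cB]$ can occur
as $\Dim L$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AFN}
K. Adaricheva, R. Freese, and J.B. Nation, \emph{Notes on join
semidistributive lattices}, Internat. J. Algebra Comput. \textbf{32}
(2022), 347--356.

\bibitem{AGT}
K.V. Adaricheva, V.A. Gorbunov, and V.I. Tumanov,
\emph{Join-semidistributive lattices and convex geometries}, Adv. Math.
\textbf{173} (2003), 1--49.

\bibitem{AN}
K. Adaricheva and J.B. Nation, \emph{Largest extension of a finite convex
geometry}, Algebra Universalis \textbf{52} (2004), 185--195.

\bibitem{EJ}
P.H. Edelman and R.E. Jamison, \emph{The theory of convex geometries},
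Geom. Dedicata \textbf{19} (1985), 247--270.

\bibitem{FJN}
R. Freese, J. Je\v{z}ek, and J.B. Nation, \emph{Free Lattices}, Math.
Surveys Monogr. \textbf{42}, Amer. Math. Soc., 1995.

\bibitem{FN}
R. Freese and J.B. Nation, \emph{A simple semidistributive lattice},
Internat. J. Algebra Comput. \textbf{31} (2021), 219--224.

\bibitem{Gil}
P. Gillibert, \emph{The possible values of critical points between
varieties of lattices}, J. Algebra \textbf{362} (2012), 30--55.

\bibitem{Grat}
G. Gr\"atzer, \emph{Lattice Theory: Foundation}, Birkh\"auser, 2011.

\bibitem{GN}
G. Gr\"atzer and J.B. Nation, \emph{Congruences of infinite
semidistributive lattices}, preprint, 2023.

\bibitem{Huhn}
A.P. Huhn, \emph{On the representation of distributive algebraic lattices}
II, III, Acta Sci. Math. (Szeged) \textbf{53} (1989), 3--10, 11--18.

\bibitem{Kur}
C. Kuratowski, \emph{Sur une caract\'erisation des alephs}, Fund. Math.
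\textbf{38} (1951), 14--17.

\bibitem{vN}
J. von Neumann, \emph{Continuous Geometry}, Princeton University Press,
1960.

\bibitem{Pie}
R.S. Pierce, \emph{Countable Boolean algebras}, in: Handbook of Boolean
Algebras, Vol.~3, North-Holland, 1989, 775--876.

\bibitem{Plo}
M. Plo\v{s}\v{c}ica, \emph{Separation properties in congruence lattices of
lattices}, Colloq. Math. \textbf{83} (2000), 71--84.

\bibitem{PTW}
M. Plo\v{s}\v{c}ica, J. T\r{u}ma, and F. Wehrung, \emph{Congruence lattices
of free lattices in non-distributive varieties}, Colloq. Math. \textbf{76}
(1998), 269--278.

\bibitem{Ruz}
P. R\r{u}\v{z}i\v{c}ka, \emph{Free trees and the optimal bound in Wehrung's
theorem}, Fund. Math. \textbf{198} (2008), 217--228.

\bibitem{Sch68}
E.T. Schmidt, \emph{Zur Charakterisierung der Kongruenzverb\"ande der
Verb\"ande}, Mat. \v{C}asopis Sloven. Akad. Vied \textbf{18} (1968), 3--20.

\bibitem{Sch81}
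E.T. Schmidt, \emph{The ideal lattice of a distributive lattice with $0$ is
the congruence lattice of a lattice}, Acta Sci. Math. (Szeged) \textbf{43}
(1981), 153--168.

\bibitem{TW}
J. T\r{u}ma and F. Wehrung, \emph{A survey of recent results on congruence
lattices of lattices}, Algebra Universalis \textbf{48} (2002), 439--471.

\bibitem{WDim}
F. Wehrung, \emph{The dimension monoid of a lattice}, Algebra Universalis
\textbf{40} (1998), 247--411.

\bibitem{W02}
F. Wehrung, \emph{From join-irreducibles to dimension theory for lattices
with chain conditions}, J. Algebra Appl. \textbf{1} (2002), 215--242;
arXiv:math/0501404.

\bibitem{W07}
F. Wehrung, \emph{A solution to Dilworth's congruence lattice problem},
Adv. Math. \textbf{216} (2007), 610--625.

\end{thebibliography}

\end{document}
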